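\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lab}[1]{\smallskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}
\title{A note on the limits of the general soliton solutions associated with the $\mathcal{PT}$-invariant reverse space nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stalin, Senthilvelan and Lakshmanan treated $q(x,t)$ and $q^*(-x,t)$ as independent fields and obtained solitons that contain those of G\"urses and Pekcan as special cases. We determine how general this family is when the number of solitons is arbitrary. A generic rapidly decreasing pair of fields is a limit of nonsingular multi-solitons, in the $L^2$ norm on the whole line, if and only if its scattering coefficients satisfy $|a(k)\tilde a(k)|\le1$ for all real $k$. In particular, every square integrable even solution of the nonlocal equation is such a limit, and no nonzero odd solution is. Every square integrable solution of the ordinary focusing equation is also such a limit, although the focusing multi-solitons cannot approximate any rapidly decreasing solution with radiation.
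\end{abstract}
\maketitle

In this note we find out which solutions can be reached from the general solitons that Stalin, Senthilvelan and Lakshmanan \cite{SSL1,SSL2} associate with the reverse space nonlocal nonlinear Schr\"odinger (NNLS) equation. Those authors showed that their one- and two-soliton solutions include the ones given by G\"urses and Pekcan \cite{GP}. We allow any number of solitons and give a necessary and sufficient condition for a generic solution to be a norm limit of them. The limits include solutions that consist of radiation alone.

The NNLS equation, introduced in Ref.~\onlinecite{AM}, is
\begin{equation}
iq_t-q_{xx}-2q^2(x,t)\,q^*(-x,t)=0.\label{nnls}
\end{equation}
In Refs.~\onlinecite{SSL1,SSL2} the nonlocal field is replaced by an independent function $r$. One then solves the AKNS system \cite{AKNS}
\begin{equation}
iq_t-q_{xx}-2q^2r=0,\qquad ir_t+r_{xx}+2r^2q=0,\label{sys}
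\end{equation}
whose one-soliton solution is
\begin{equation}
(q,r)=\frac{(\alpha_1e^{\bar\xi_1},\ \beta_1e^{\xi_1})}{1-\alpha_1\beta_1(k_1+\bar k_1)^{-2}e^{\xi_1+\bar\xi_1}},\qquad
\xi_1=ik_1x-ik_1^2t,\quad\bar\xi_1=i\bar k_1x+i\bar k_1^2t,\label{one}
\end{equation}
with four unrelated complex parameters. A solution of Eq.~(\ref{sys}) gives a solution of Eq.~(\ref{nnls}) when
\begin{equation}
r(x,t)=q^*(-x,t).\label{red}
\end{equation}
Solutions that violate Eq.~(\ref{red}) are called $\mathcal{PT}$-symmetry broken in Ref.~\onlinecite{SSL2}. They solve Eq.~(\ref{sys}) but not Eq.~(\ref{nnls}) read literally, which is the objection of Ref.~\onlinecite{GP}. The reduction $r=q^*$ gives the ordinary focusing equation, and we call such pairs focusing.

The $N$-soliton solutions of Eq.~(\ref{sys}) and their reductions are known for every $N$ \cite{Yang,FLAM}. Rybalko and Shepelsky \cite{RS2} have treated small perturbations of them, with the radiation retained. Limits of $N$-solitons as $N\to\infty$ have been studied for the Korteweg--de Vries equation, where one obtains generalized reflectionless potentials \cite{Mar,GKZ,HMM}, and for the focusing equation in the semiclassical regime \cite{KMM}. We know of no earlier description of the norm limits of the solitons of Eq.~(\ref{sys}).

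To state the result, we attach to a Schwartz pair $u=(q,r)$ the spectral problem
\begin{equation}
\Phi_x=\begin{pmatrix}-ik/2&q\\-r&ik/2\end{pmatrix}\Phi.\label{zs}
\end{equation}
Let $\phi,\tilde\phi$ be the solutions asymptotic to $e^{-ikx/2}e_1$ and $e^{ikx/2}e_2$ as $x\to-\infty$. Let $\tilde\psi,\psi$ have the same respective asymptotics as $x\to+\infty$. For real $k$,
\begin{equation}
\phi=a\tilde\psi+b\psi,\qquad\tilde\phi=\tilde b\tilde\psi+\tilde a\psi,\qquad A:=a\tilde a=1+b\tilde b.\label{scat}
\end{equation}
Here $\phi,\psi,a$ are holomorphic in the upper half-plane $\C_+$, and $\tilde\phi,\tilde\psi,\tilde a$ in $\C_-$. We call $u$ \emph{generic} if the zeros $k_j$ of $a$ and $\tilde k_j$ of $\tilde a$ (the eigenvalues) are simple and not real. The norming constants are defined by $\phi(k_j)=b_j\psi(k_j)$ and $\tilde\phi(\tilde k_j)=\tilde b_j\tilde\psi(\tilde k_j)$.

A \emph{multi-soliton} is a generic pair with $b=\tilde b=0$. These pairs are the nonsingular decaying profiles of the $N$-soliton extension of Eq.~(\ref{one}). We write $\|\cdot\|$ for the $L^2$ norm and $\M$ for the closure of the multi-solitons in $L^2(\R)\times L^2(\R)$.

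\lab{Theorem} {\it If a Schwartz pair belongs to $\M$, then
\begin{equation}
|a(k)\tilde a(k)|\le1\quad\text{for all }k\in\R.\label{crit}
\end{equation}
Conversely, every generic Schwartz pair that satisfies Eq.~(\ref{crit}) belongs to $\M$.}
\smallskip

Under Eq.~(\ref{red}) one has $\tilde b(k)=-b^*(-k)$, so for the NNLS equation the criterion reads $|1-b(k)b^*(-k)|\le1$.

The first half of the theorem is short. For $k\in\C_+$,
\begin{equation}
a(k)=1+\sum_{n\ge1}(-1)^n\int_{x_1<y_1<\dots<x_n<y_n}\prod_{l=1}^nr(x_l)q(y_l)e^{ik(y_l-x_l)}\,dx_l\,dy_l.\label{ser}
\end{equation}
The $n$th term is at most $(\|q\|\|r\|/\im k)^n/n!$. Hence $a(k)$ is defined and continuous on $L^2\times L^2$, and so is $\tilde a(k^*)$. For a multi-soliton, the bounded holomorphic function $a(k)\tilde a(k^*)^*$ has modulus one on $\R$. The maximum principle and continuity therefore give
\begin{equation}
|a(k)\tilde a(k^*)|\le1\qquad(k\in\C_+,\ u\in\M).\label{nec}
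\end{equation}
Letting $\im k\to0$ proves Eq.~(\ref{crit}).

For the converse we change $u$ only by pieces that are small in $L^2$. A distant piece of $q$ alone can increase $|A|$ on a frequency band (Lemma 3). A train of small solitons of the form (\ref{one}) makes this piece as small as we please (Lemmas 2 and 4). In this way we make $b$ and $\tilde b$ small, and what remains of them is replaced by solitons (Lemmas 5 and 6). We use two standard facts \cite{AKNS,BC1,MS}.

(I) A \emph{set of data} consists of the following. The functions $a,\tilde a$ are holomorphic in $\C_\pm$, smooth up to $\R$, tend to $1$ at infinity, and have finitely many zeros, all simple and nonreal. The functions $b,\tilde b$ are Schwartz, with $a\tilde a-b\tilde b=1$. The constants $b_j,\tilde b_j$ are nonzero. Equation~(\ref{scat}) and the norming relations then form a Riemann--Hilbert problem for $\phi,\tilde\phi,\psi,\tilde\psi$, normalized at $k=\infty$. Put
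\begin{equation}
F(x)=\int_\R\frac ba e^{ikx}\frac{dk}{2\pi}-i\sum_j\frac{b_je^{ik_jx}}{\dot a(k_j)},\qquad
\tilde F(x)=\int_\R\frac{\tilde b}{\tilde a}e^{-ikx}\frac{dk}{2\pi}+i\sum_j\frac{\tilde b_je^{-i\tilde k_jx}}{\dot{\tilde a}(\tilde k_j)},
\end{equation}
where the dot is $d/dk$. Let $\Gamma_x$ be the operator on $L^2(0,\infty)$ with kernel $F(x+s+s')$, let $F_x=F(x+\cdot)$, and define $\tilde\Gamma_x,\tilde F_x$ likewise. The problem is solvable at $x$ exactly when $1-\tilde\Gamma_x\Gamma_x$ is invertible. Its solution then satisfies Eq.~(\ref{zs}) with
\begin{equation}
q=\tilde F(x)+\langle\tilde F_x,Y_x\tilde F_x\rangle,\qquad
r=-F(x)-\langle F_x,(\tilde\Gamma_x+\tilde\Gamma_xY_x\tilde\Gamma_x)F_x\rangle.\label{glm}
\end{equation}
Here $Y_x=\Gamma_x(1-\tilde\Gamma_x\Gamma_x)^{-1}$ and the pairing is bilinear. The problem is always solvable for large positive $x$, and $u$ decreases rapidly there. If it is solvable for all $x$, then $u$ is a generic pair with the given data, and all generic pairs arise in this way. For focusing data $\tilde F=-F^*$, and the problem is always solvable.

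The reflection $(q,r)\mapsto(r(-x),q(-x))$ keeps $a,\tilde a$ and replaces $(b,\tilde b,b_j,\tilde b_j)$ by $(-\tilde b,-b,1/b_j,1/\tilde b_j)$. We call the kernels of the reflected data the \emph{left kernels}. They give an equivalent test of solvability.

(II) Take $N$ new eigenvalues $k_j\in\C_+$ and $N$ new eigenvalues $\tilde k_j\in\C_-$, with nonzero constants $b_j,\tilde b_j$. Put
\[
P=\prod(k-k_j),\qquad\tilde P=\prod(k-\tilde k_j),\qquad R=P/\tilde P,
\]
\[
f_j=\phi(k_j)-b_j\psi(k_j),\qquad\tilde f_j=\tilde\phi(\tilde k_j)-\tilde b_j\tilde\psi(\tilde k_j).
\]
Enlarge the data by replacing $a,\tilde a$ with $aR,\tilde a/R$, keeping $b,\tilde b$ and the old constants. Where the old problem is solvable, the new one is solvable exactly when the conditions $D(k_j)f_j=D(\tilde k_j)\tilde f_j=0$ determine a unique matrix polynomial $D=k^N+D^{(1)}k^{N-1}+\cdots$. The new $\phi,\psi$ are $D\phi/\tilde P$ and $D\psi/\tilde P$, the new $\tilde\phi,\tilde\psi$ are $D\tilde\phi/P$ and $D\tilde\psi/P$, and the new pair is the Darboux transform
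\begin{equation}
(q+iD^{(1)}_{12},\ r+iD^{(1)}_{21}).\label{dt}
\end{equation}

We begin with a stability property of Eq.~(\ref{glm}), in which one kernel need only converge weakly. We write $\langle x\rangle=(1+x^2)^{1/2}$.

\lab{Lemma 1} {\it Let $F,\tilde F$ come from a generic pair $u$, and let $F_n,\tilde F_n$ come from sets of data. Suppose that, in $L^2(x_0,\infty)$, $\langle x\rangle(F_n-F)\to0$ strongly and $\Delta_n=\tilde F_n-\tilde F\to0$ weakly. Suppose also that the operators $\tilde\Gamma_{n,x}$, $x\ge x_0$, are uniformly bounded. Then for large $n$ the $n$th problem is solvable on $[x_0,\infty)$, and
\[
q_n-q-\Delta_n\to0,\qquad r_n-r\to0\qquad\text{in }L^2(x_0,\infty).
\]
The same holds with $(q,\tilde F)$ and $(-r,F)$ interchanged.}

\pf Let $x_n\to x\in[x_0,\infty)$. Then $\Gamma_{n,x_n}\to\Gamma_x$ in norm, and $G_n=\tilde\Gamma_{n,x_n}-\tilde\Gamma_x\to0$ weakly. Since $Y=Y_x$ is compact, $YG_nY\to0$ in norm, and so $(G_nY)^2\to0$. We have
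\[
1-\tilde\Gamma_{n,x_n}\Gamma_{n,x_n}=(1-G_nY)(1-\tilde\Gamma_x\Gamma_x)+o(1).
\]
This operator therefore has the inverse $(1-\tilde\Gamma_x\Gamma_x)^{-1}(1+G_nY)+o(1)$, and $Y_{n,x_n}\to Y$ in norm. If instead $x_n\to\infty$, then $\Gamma_{n,x_n}\to0$. Thus for large $n$ the inverses exist and are bounded uniformly in $x\ge x_0$.

By compactness of $Y_x$, the two pairings in Eq.~(\ref{glm}) converge at each $x$. The first is bounded by $C\int_x^\infty|F_n|$, which converges in $L^2(x_0,\infty)$ by Hardy's inequality. The second is bounded by $C\|F_{n,x}\|^2\le C\langle x\rangle^{-2}$. Dominated convergence completes the proof.\eop

Next we place a small soliton far away. For real $\xi$ and $\arg w\in\{\pi/4,3\pi/4\}$, put
\[
R_{\xi,w}(k)=\frac{k-\xi-w}{k-\xi+w}.
\]

\lab{Lemma 2} {\it Let $u$ be generic, let $\xi\pm w$ not be eigenvalues, and write $R=R_{\xi,w}$. There are generic pairs $u_X$ with coefficients $(aR,\tilde a/R,b/R,\tilde bR)$ such that, as $X\to\infty$, $u_X\to u$ weakly and $\|u_X-u\|^2\to C_0|w|$. Here $C_0$ is an absolute constant. The same is true with the coefficients $(aR,\tilde a/R,bR,\tilde b/R)$.}

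We refer to the two cases as adding a soliton on the right and on the left.

\pf By reflection it suffices to treat the first case. Put $\kappa=\xi+w$ and $\tilde\kappa=\xi-w$. Replace the old norming constants by $b_j/R(k_j)$ and $\tilde b_jR(\tilde k_j)$. Give $\kappa,\tilde\kappa$ the constants $a(\kappa)e^{-i\kappa X}$ and $-\tilde a(\tilde\kappa)e^{i\tilde\kappa X}$. The left kernels then differ from those of $u$ by one exponential each, with a coefficient tending to zero. By Lemma 1, for each fixed $x_0$ and large $X$ the problem is solvable on $(-\infty,x_0]$, and $u_X\to u$ in $L^2$ there.

The new data arise through (II) from data that do not depend on $X$. For $x\ge x_0$ with $x_0$ large, those data define a rapidly decreasing pair $\hat u$. With $y=x-X$, the vectors $f,\tilde f$ in (II) are proportional to $(1,-e^{i\kappa y})$ and $(e^{-i\tilde\kappa y},1)$, up to relative errors $O(1/x)$ that are uniform in $X$. The determinant of these two model vectors, divided by their lengths, has modulus
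\[
|\cos wy|/\cosh(y\im w)\ge c>0.
\]
So the problem is solvable for $x\ge x_0$, and Eq.~(\ref{dt}) gives $u_X=\hat u+s(x-X)+O(1/x)$. Both components of the one-soliton $s$ have modulus $|w|/|\cos wy|$, so $\|s\|^2=C_0|w|$. Let $X\to\infty$ and then $x_0\to\infty$.\eop

We now change $A$ on a compact interval $I$. Let $\theta_n,\tilde\theta_n$ be holomorphic in $\C_\pm$, smooth up to $\R$, and have finitely many zeros, all simple. We call this sequence \emph{admissible for $I$} if the following hold for some $C$ and some $\ell_n\to0$.

(i) $\theta_n\tilde\theta_n=1$ on $\R\setminus I$.

(ii) $|\theta_n|$ and $|\tilde\theta_n|$ are at most $C$ in their half-planes and at least $1/C$ on $\R$.

(iii) $|\theta_n-1|$ and $|\tilde\theta_n-1|$ are at most $C\ell_n/d$ whenever $d=\operatorname{dist}(k,I)\ge 2C\ell_n$.

(iv) $1/\theta_n$ and $1/\tilde\theta_n$ tend to $1$ in $L^1$ on bounded subsets of their half-planes.

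\lab{Lemma 3} {\it Let $u$ be generic and let $(\theta_n,\tilde\theta_n)$ be admissible for $I$. Let $I'$ be a compact interval that contains $I$ in its interior, with $b\ne0$ on $I'$. For large $n$ there are generic pairs $u_n$ with $a_n=a\theta_n$, $\tilde a_n=\tilde a\tilde\theta_n$, the same $b$, and $\tilde b_n=\tilde b$ wherever $\theta_n\tilde\theta_n=1$. They converge weakly to $u$, and}
\begin{equation}
\limsup\|u_n-u\|^2\le\limsup\int_{I'}\frac{|a|^2|\theta_n-1|^2+|\tilde a|^2|\tilde\theta_n-1|^2}{|b|^2}\,dk.\label{cost}
\end{equation}

\pf Take a smooth $\chi$ supported in $I'$, with $0\le\chi\le1$ and $\chi=1$ near $I$. Put $c=(1-\chi)\tilde b-\chi/b$ and $\tilde b_n=\chi a_n\tilde a_n/b+c$. Then $a_n\tilde a_n-b\tilde b_n=1$.

We extend $b$ and $c$ off the axis as in the $\bar\partial$ method of Ref.~\onlinecite{MM}, using second order Taylor polynomials in $\im k$ and a cutoff. The extensions ${\bf b},{\bf c}$ are supported in a strip containing no eigenvalue of $u$, and their $\bar\partial$ derivatives are $O(|\im k|^2\langle k\rangle^{-2})$. We choose ${\bf c}=-1/{\bf b}$ near $I$. Keep the old norming constants. The new zeros approach $I$ by (iii), and we give them the constants $b_j={\bf b}(k_j)$ and $\tilde b_j={\bf c}(\tilde k_j)$.

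For $x\ge0$ the Cauchy--Pompeiu formula gives
\[
\int_\R\frac ba\Big(\frac1{\theta_n}-1\Big)e^{ikx}dk-2\pi i\sum_{\rm new}\frac{b_je^{ik_jx}}{\dot a_n(k_j)}
=2i\iint_{\C_+}\frac{\bar\partial{\bf b}}{a}\Big(\frac1{\theta_n}-1\Big)e^{ikx}d^2k.
\]
By (iii) and (iv) the right side is $o(1)\langle x\rangle^{-2}$. The terms of the old eigenvalues converge, because $\theta_n\to1$ at those points. Hence $\langle x\rangle(F_n-F)\to0$ in $L^2(0,\infty)$.

Next,
\[
\frac{\tilde b_n}{\tilde a_n}-\frac{\tilde b}{\tilde a}=\frac{\chi a}{b}(\theta_n-1)+\frac c{\tilde a}\Big(\frac1{\tilde\theta_n}-1\Big).
\]
The last term combines with the new residues in the same way. So, up to an error that tends to zero in the weighted norm, $\tilde F_n-\tilde F$ is the Fourier transform of $\chi a(\theta_n-1)/b$. This function is uniformly bounded, which bounds $\tilde\Gamma_{n,x}$. It also tends weakly to zero, since $\theta_n-1$ is bounded in the Hardy space and tends to zero pointwise in $\C_+$. Lemma 1 and Plancherel's theorem give the conclusion on $[0,\infty)$, with the first term of Eq.~(\ref{cost}).

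For the left kernels, the new reflected constants are $1/b_j=-{\bf c}(k_j)$ and $1/\tilde b_j=-{\bf b}(\tilde k_j)$. The same computation applies, and the only surviving term is the transform of $\chi\tilde a(\tilde\theta_n-1)/b$. This gives the conclusion on $(-\infty,0]$, with the second term.\eop

We need two admissible sequences. The first changes the winding number of $A$. Let $E$ be smooth and unimodular, equal to $1$ outside $[-1,1]$, with winding number $1$. Write
\[
E=\frac{k-i}{k+i}\,e^{g_++g_-},
\]
where $g_\pm$ are holomorphic in $\C_\pm$ and are $O(1/k)$. Put $\theta=e^{g_+}(k-i)/(k+i)$ and $\tilde\theta=e^{g_-}$. The rescaled functions $\theta(n(k-\xi))$ and $\tilde\theta(n(k-\xi))$ are admissible for any interval around $\xi$, and for them the right side of Eq.~(\ref{cost}) is zero. For winding number $-1$ the zero is given to $\tilde\theta$ instead.

The second sequence multiplies $A$ by $e^g$, where $g$ is smooth, supported in $I$, and satisfies, for some $\gamma\ge2$,
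\begin{equation}
|g|\le\gamma,\qquad|g|\le\gamma\re g.\label{sec}
\end{equation}
We cancel a Cauchy integral against a product of soliton factors, a device familiar from Ref.~\onlinecite{KMM}. Cut $\R$ into cells $J_l$ of length $\ell=1/n$ with centres $\xi_l$, and put
\[
w_l=\frac i{4\pi}\int_{J_l}g,\qquad
\Theta(k)=\prod_l\frac{k-\xi_l-w_l}{k-\xi_l+w_l}\exp\Big(\frac1{2\pi i}\int_{J_l}\frac{g(\xi)\,d\xi}{\xi-k}\Big).
\]
Take $\theta_n=\Theta$ in $\C_+$ and $\tilde\theta_n=1/\Theta$ in $\C_-$. Then $\theta_n\tilde\theta_n=e^g$, which gives (i). By Eq.~(\ref{sec}), $|w_l|\le\gamma\ell/4\pi$ and $|w_l|\le\gamma\im w_l$.

For $|k-\xi_l|\ge\gamma\ell$ the leading terms cancel, and the logarithm of the $l$th factor is $O(\ell^2|k-\xi_l|^{-2})$. Summing gives (iii). It also shows that the cells with $|\xi_l-\re k|\ge\gamma\ell$ contribute $O(1)$ to $\log\Theta$.

The remaining cells, at most $2\gamma+1$ in number, form an interval whose ends are at least $\ell$ from $\re k$. The Cauchy integral of $g$ over this interval is $O(1+\ell\sup|g'|)$. Each rational factor is at most $1+2\gamma$ in $\C_+\cup\R$, and its reciprocal obeys the same bound in $\C_-\cup\R$. This proves (ii), with a constant that depends only on $\gamma$ once $n$ is large.

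Finally, $w_{l+1}-w_l=O(\ell^2)$, so the zeros of $\theta_n$ are at least $\ell/2$ apart. Hence $|1/\theta_n|\le C(1+\ell/\rho)$, where $\rho$ is the distance to the nearest zero, and likewise for $\tilde\theta_n$. Together with (iii) this proves (iv).

For this second sequence the right side of Eq.~(\ref{cost}) is not small. The next lemma removes the cost by amplifying $b$ on one band after another. The amplification comes from a logarithmically divergent sum. The same divergence underlies the counterexample of Muscalu, Tao and Thiele \cite{MTT} and the modified power laws in the NNLS asymptotics of Ref.~\onlinecite{RS1}.

\lab{Lemma 4} {\it Let $u$ be generic. Let $g\in C_c^\infty(\R)$ satisfy Eq.~(\ref{sec}), with $b\ne0$ on $\operatorname{supp}g$. Arbitrarily close to $u$ in $L^2$ there is a generic pair $u'$ such that, on $\R$,
\[
A'=e^gA,\qquad|b'|=|b|,\qquad C_\gamma^{-1}\le|a'/a|\le C_\gamma,
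\]
and $|\tilde b'|=|\tilde b|$ outside $\operatorname{supp}g$. The constant $C_\gamma$ depends only on $\gamma$. The same holds with $b$ and $\tilde b$ interchanged.}

\pf Fix $0<\epsilon<1/4$ and let $h$ be small. Take a grid $\xi_j=\xi_0+jh$, $0\le j\le J=O(1/h)$, that starts at distance $2$ to the left of $\operatorname{supp}g$ and ends to its right. Put
\[
I_j=[\xi_j+2h,\xi_j+4h],\qquad I_j'=[\xi_j+h,\xi_j+5h].
\]
With a nonnegative partition of unity, write $g=\sum g_j$, where $g_j$ is supported in $I_j$ and satisfies Eq.~(\ref{sec}). If $g_j\not\equiv0$, then $j\ge1/h$ and $|b|\ge c>0$ on $I_j'$, with $c$ independent of $h$. Put $w_\pm=\epsilon h(\pm1+i)$.

For $j=0,1,\dots,J$ in turn, we carry out three operations:

(1) add a soliton on the right, with factor $R_{\xi_j,w_+}$;

(2) add a soliton on the left, with factor $R_{\xi_j+h/2,w_-}$;

(3) if $g_j\not\equiv0$, apply Lemma 3 on $I_j\subset I_j'$ with the sequence built from $g_j$.

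At the end we add all these solitons once more, on the same sides, with $w_+$ and $w_-$ exchanged. For small $h$ and large $n$, all eigenvalues are distinct.

Each increment tends weakly to zero as its parameter $X$ or $n$ grows. We choose these parameters successively, so large that the squared norms of the increments add up to $\|u'-u\|^2$ within a total error $h$. By (iii) we may also require that the factors $\theta,\tilde\theta$ of step $j$ be within $h^2$ of $1$ on $\R\setminus I_j'$. No point lies in more than five of the $I_j'$. By (ii), every partial product of the $\theta$'s, or of the $\tilde\theta$'s, then has modulus between $C_\gamma^{-1}$ and $C_\gamma$ on $\R$.

A soliton on the right multiplies $a/b$ by $R^2$ and leaves $\tilde a/b$ unchanged. A soliton on the left multiplies $\tilde a/b$ by $R^{-2}$ and leaves $a/b$ unchanged. For $y=k-\xi\ge h/2$,
\[
|R_{\xi,w_+}(k)|^2=|R_{\xi,w_-}(k)|^{-2}=1-\frac{4\epsilon hy}{(y+\epsilon h)^2+\epsilon^2h^2}\le e^{-\epsilon h/y}.
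\]
So when operation (3) is reached at step $j$, the solitons have multiplied both $|a/b|$ and $|\tilde a/b|$ on $I_j'$ by at most
\[
\exp\Big(-\epsilon\sum_{l=0}^j\frac1{l+5}\Big)\le(5h)^\epsilon.
\]
By Eq.~(\ref{cost}) this operation contributes at most $Ch^{1+2\epsilon}$. Each soliton contributes $O(\epsilon h)$. Hence
\[
\|u'-u\|^2\le C(\epsilon+h^{2\epsilon}+h),
\]
with $C$ independent of $\epsilon$ and $h$. This is small if we choose first $\epsilon$ and then $h$.

Since $|R_{\xi,w_+}R_{\xi,w_-}|=1$ on $\R$, the solitons taken together change none of $|a|$, $|b|$, $|\tilde b|$ and $A$. This gives the stated properties of $u'$. The last assertion follows by reflection.\eop

We turn to the replacement of radiation by solitons. A focusing pair $(v,v^*)$ is denoted by $v$, and we put $\|v\|_*=\sup_y\|v\|_{L^2(y,y+1)}$.

\lab{Lemma 5} {\it Let $v$ be a generic focusing pair without eigenvalues. There are focusing multi-solitons $v_n$ with $\|v_n-v\|_*\to0$ and $\|v_n\|^2\le C\int|b|\,dk/\inf_\R|a|$, where $C$ is absolute.}

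\pf The proof uses the Weyl function $m=\psi_1/\psi_2$ at $x=0$. It is defined in $\C_+$ for every $v\in L^2(0,\infty)$, by series like Eq.~(\ref{ser}). Steps (a)--(c) are versions of known facts about Weyl functions \cite{FKKS} and the nonlinear Plancherel identity \cite{TT}. We prove the forms that we need.

(a) Let $\|v\|^2\le E$. As a function of $x$, the slope $m=\psi_1/\psi_2$ satisfies
\[
e^{ikx}m(x,k)=-\int_x^\infty e^{iky}(v+v^*m^2)\,dy.
\]
Work on a line $\im k=\eta\ge CE$, with $C$ large. Iteration gives $|m|\le2p$, where $p(x)=\int_x^\infty e^{-\eta(y-x)}|v|\,dy$ and $\|p\|\le\sqrt E/\eta$. Plancherel's theorem then gives $\|m(x,\cdot)\|\le C\sqrt E$.

Subtract the equations for two such potentials, and put
\[
d=\|e^{-\eta y}(v_1-v_2)\|,\qquad Z=\sup_x\|e^{ikx}(m_1-m_2)\|_{L^2(dk)}.
\]
The linear term has norm at most $\sqrt{2\pi}\,d$, with equality at $x=0$. By the Cauchy--Schwarz inequality the other terms have norm $O(E(d+Z)/\eta)$. Hence, at $x=0$,
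\begin{equation}
d\le\|m_1-m_2\|_{L^2(\R+i\eta)}\le4d.\label{lip}
\end{equation}

(b) Put $\N(m)=\frac1{2\pi}\int_\R\log(1+|m|^2)\,d\xi$. Since $t^{-2}\log(1+t^2)$ decreases, $\N^{1/2}$ is subadditive. We claim that, whenever $m$ has boundary values almost everywhere,
\begin{equation}
\N(m)\le\|v\|^2_{L^2(0,\infty)}.\label{pl}
\end{equation}
By Eq.~(\ref{zs}), $|\psi e^{-ikx/2}|$ increases to $1$ as $x\to\infty$. So at $x=0$ we have $\log(1+|m|^2)\le-2\log|\psi_2|$. The function $-\log|\psi_2|$ is nonnegative and superharmonic in $\C_+$, and at $k=i\tau$ it is $\|v\|^2/\tau+o(1/\tau)$. It dominates its Poisson integral over any horizontal line. Letting $\tau\to\infty$ and applying Fatou's lemma proves Eq.~(\ref{pl}). Equality holds if $\psi_2$ is outer and $|\psi|=1$ on $\R$.

Now let $m=P_1/P_2$ be rational, in lowest terms, with $m(\infty)=0$ and $P_2$ monic with simple roots in $\C_-\cup\R$. Write $P^\#(k)=P(k^*)^*$ and factor
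\[
P_1P_1^\#+P_2P_2^\#=PP^\#,
\]
where $P$ is monic with roots in $\C_+$. These roots are simple after an arbitrarily small change of the residues of $m$. Indeed, the discriminant is real analytic in the residues and is nonzero when they are small and nonzero. Consider
\[
D=\begin{pmatrix}P_2^\#&P_1\\-P_1^\#&P_2\end{pmatrix}.
\]
By coprimality, its kernels at the roots of $PP^\#$ are not coordinate axes. At conjugate roots they are orthogonal. So $D$ is the value at $x=0$ of the matrix in (II) for a focusing multi-soliton built from $u=0$. For this soliton, $\psi_1/\psi_2=\tilde\phi_1/\tilde\phi_2=m$ at $x=0$. Also $\psi_2=P_2/P^\#$ is outer, so equality holds in Eq.~(\ref{pl}).

(c) For a finite complex measure $\mu$ on $\R$, with total variation $|\mu|$, put $m_\mu(k)=\int(\xi-k)^{-1}d\mu(\xi)$. By the classical weak type estimate, $\sup_{\eta\neq0}|m_\mu(\xi+i\eta)|$ exceeds $t$ on a set of measure at most $C|\mu|/t$. Hence $\N$ of this maximal function is at most $C|\mu|$.

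Let $\nu$ run through finitely supported measures with $|\nu|\le|\mu|$ that converge to $\mu$ against bounded continuous functions. Then $m_\nu\to m_\mu$ in $L^2$ on every horizontal line off the axis. Apply (b) to $m_\nu(k+i\epsilon)$, let $\nu\to\mu$, and then let $\epsilon\to0$. By Eq.~(\ref{lip}), the potentials converge locally in $L^2$ to the unique potential on $(0,\infty)$ with Weyl function $m_\mu$. Its squared norm is at most $\N(m_\mu(\cdot+i0))$, by dominated convergence and Fatou's lemma. Equality follows from Eq.~(\ref{pl}).

The same argument applies on $(-\infty,0)$, with $\tilde\phi_1/\tilde\phi_2$ in $\C_-$. We obtain $v_\mu\in L^2(\R)$ with
\[
\|v_\mu\|^2=\N(m_\mu(\cdot+i0))+\N(m_\mu(\cdot-i0)).
\]
Subadditivity gives
\begin{equation}
\|v_\mu\|^2\le C|\mu|,\qquad\big|\,\|v_\mu\|-\|v_{\mu'}\|\,\big|\le C|\mu-\mu'|^{1/2}.\label{tv}
\end{equation}
By Eq.~(\ref{lip}), convergence of the measures in the above sense implies local $L^2$ convergence of the potentials. If $\mu$ has finite support, then $v_\mu$ is a multi-soliton after an arbitrarily small change of the weights, and this changes $v_\mu$ little in $L^2$.

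(d) Return to the given $v$. As $x\to-\infty$, $\psi_2e^{-ikx/2}\to a$ and $\tilde\phi_2e^{-ikx/2}\to1$, uniformly in the closed half-planes. After a translation, therefore, the two Weyl functions at $x=0$ have no poles. On $\R$ they differ by $-\tilde b/(\psi_2\tilde\phi_2)$, which has modulus at most $4|b|/\inf_\R|a|$. Thus $v=v_\mu$, with $|\mu|\le C\int|b|\,dk/\inf_\R|a|$.

Fix an integer $L$ and define successively
\[
\mu_j=(1-j/L)\mu+(\nu_1+\dots+\nu_j)/L,\qquad0\le j\le L,
\]
where each $\nu_j$ approximates $\mu$ as in (c). As $\nu_j\to\mu$, the increment $v_{\mu_j}-v_{\mu_{j-1}}$ tends to zero locally in $L^2$, and hence weakly. By Eq.~(\ref{tv}), its squared norm is eventually at most $C|\mu|L^{-1/2}$. Since $v_{\mu_{j-1}}-v$ is a fixed $L^2$ function, it follows that
\[
\|v_{\mu_j}-v\|_*\le\max\big(\|v_{\mu_{j-1}}-v\|_*,\ C|\mu|^{1/2}L^{-1/4}\big)+o(1).
\]
So the $\nu_j$ can be chosen with $\|v_{\mu_L}-v\|_*=O(L^{-1/4})$. The measure $\mu_L$ has finite support and $|\mu_L|\le|\mu|$. Letting $L\to\infty$ proves the lemma.\eop

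\lab{Lemma 6} {\it Let $u$ be generic, with $\tilde b=-b^*$. Then $\operatorname{dist}(u,\M)^2\le C\int|b|\,dk$, where $C$ depends only on an upper bound for $|a|$, $1/|a|$ and $1/A$ on $\R$.}

\pf Let $v$ be the focusing pair with the same $b$ and no eigenvalues. Its coefficient $a_0$ satisfies $|a_0|^2=A$ on $\R$. Then $R=a/a_0=\tilde a_0/\tilde a$ is rational, and $u$ is the transform (II) of $v$ by vectors $f_j,\tilde f_j$. The number $\Lambda=\sup_\R\max(|R|,1/|R|)$ is controlled by the stated bound.

Take $v_n$ from Lemma 5. After a slight change, none of its eigenvalues is an eigenvalue of $u$. Let $u_n$ be the transform of $v_n$ by the solutions of its spectral problem that agree with $f_j,\tilde f_j$ at $x=0$. These solutions converge locally uniformly. So on every interval $[-X,X]$ the transform exists for large $n$, and $u_n\to u$ in $L^2$ there.

For $x\ge X$ consider the slopes $W_j=f_{j,2}/f_{j,1}$ and $\tilde W_j=\tilde f_{j,1}/\tilde f_{j,2}$ of these solutions. They satisfy
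\[
W_j'=ik_jW_j-v_n^*-v_nW_j^2,\qquad\tilde W_j'=-i\tilde k_j\tilde W_j+v_n+v_n^*\tilde W_j^2.
\]
For $v$ itself the slopes tend to zero as $x\to+\infty$. Given $\epsilon>0$, take $X$ and then $n$ so large that the slopes at $X$ and the norm $\|v_n1_{x>X}\|_*$ are below $\epsilon$. In the following $O$-terms the constants may depend on $u$, but not on $n$, $X$ or $\epsilon$.

The linear parts of these equations are exponentially stable. Hence the slopes remain $O(\epsilon)$ on $[X,\infty)$, and
\[
W_j=-\int_X^xe^{ik_j(x-y)}v_n^*(y)\,dy+O(\epsilon)\quad\text{in }L^2(X,\infty),
\]
with a similar formula for $\tilde W_j$. When all slopes vanish, $D=\operatorname{diag}(P,\tilde P)$. For small slopes $D$ therefore exists and is analytic in them, and Lagrange interpolation gives
\[
D^{(1)}_{21}=-\sum_j\frac{\tilde P(k_j)}{\dot P(k_j)}W_j+O\Big(\sum_j|W_j|^2+|\tilde W_j|^2\Big).
\]
Now $1+\sum_j\tilde P(k_j)/[\dot P(k_j)(k-k_j)]=1/R(k)$. So by Eq.~(\ref{dt}), up to an error $O(\epsilon)$ in $L^2(X,\infty)$, $r_n$ is obtained from $v_n^*1_{x>X}$ by the Fourier multiplier $1/R$. In the same way $q_n$ is obtained from $v_n1_{x>X}$ by a multiplier bounded by $\Lambda$. The half-line $x\le-X$ is treated by reflection.

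Thus $u_n$ exists on all of $\R$. The solutions used to build it decay at neither end, so their norming constants are finite and nonzero. Hence $u_n$ is a multi-soliton. Letting $n\to\infty$ and then $\epsilon\to0$, we get $\operatorname{dist}(u,\M)^2\le C\Lambda^2\limsup\|v_n\|^2$. Lemma 5 now gives the result.\eop

We can now prove the second half of the theorem. Let $u$ be generic, with $b\tilde b$ in the disc $|1+z|\le1$. Since $\M$ is closed, we may first replace $u$ by arbitrarily close pairs.

Small $H^1$ changes of $b,\tilde b$ within the Schwartz class are allowed. To see this, keep the eigenvalues and norming constants, and multiply $a,\tilde a$ by the Wiener--Hopf factors of the ratio of the new $A$ to the old. All four kernels then change little in the weighted norm on $(0,\infty)$, and Lemma 1 applies.

We make two such changes. First replace $b$ by $(1-\epsilon)b-\epsilon\lambda\tilde b^*$, where $\lambda=(1+\sup|\tilde b|^2)^{-1}$. By convexity the product $b\tilde b$ stays in the disc. Its real part is at most $-\epsilon\lambda|\tilde b|^2$, so now $|\tilde b|\le C|b|$. The scaling $(q,r)\mapsto(cq,r/c)$ preserves $\M$ and divides $b$ by $c$. We may therefore also assume $\sup|b|<1$.

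Second, with a new $\epsilon$, replace $\tilde b$ by $(1-\tau)\tilde b-\tau b^*$, where
\[
\tau=\epsilon+(1-\epsilon)\,\zeta(|b|^2/\epsilon^2).
\]
Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[4,\infty)$. The change is $-\tau(\tilde b+b^*)$. It tends to zero in $H^1$ by dominated convergence, because $|\tilde b|\le C|b|$ and the derivatives of $b$ and $\tilde b$ vanish almost everywhere on $\{b=0\}$. After this change, $|A|<1$ wherever $b\ne0$. Moreover $\tilde b=-b^*$ outside a finite union $K$ of compact intervals contained in $\{b\ne0\}$.

Outside $K$ we have $A=1-|b|^2>0$. Apply Lemma 3 finitely many times inside $K$, with the first admissible sequence. At arbitrarily small cost this makes the winding number of $A$ zero on each interval of $K$, without changing $b$ or $|A|$. We now fix the resulting pair. For it, $\log A$ is smooth, is real outside $K$, and has real part at most $-c<0$ on $K$.

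Given a small $\delta>0$, choose a smooth $\sigma$ with $0<\sigma\le1$ and $\sigma=\delta$ on $K$. We require that $1-\sigma$ have compact support in $\{b\neq0\}$, and that $\int\sigma|b|\,dk\le C\delta$. The functions
\[
g_1=\log(1-\sigma|b|^2)-\log A,\qquad g_2=\log\frac{1-\sigma^2|b|^2}{1-\sigma|b|^2}
\]
are supported in $\operatorname{supp}(1-\sigma)$. They satisfy Eq.~(\ref{sec}) with $\gamma$ independent of $\delta$. Indeed, both are bounded and are real and nonnegative outside $K$. On $K$ we have $\re g_1\ge c/2$ and $g_2\ge0$.

Apply Lemma 4 with $g_1$. This keeps $|b|$ and makes the modulus of the other coefficient equal to $\sigma|b|$. Then apply Lemma 4 with $g_2$ and the two coefficients interchanged. We obtain a generic pair $u'$, arbitrarily close to $u$, with
\[
|b'|=|\tilde b'|=\sigma|b|,\qquad A'=1-\sigma^2|b|^2.
\]
Hence $\tilde b'=-b'^*$. The quantities $|a'|$, $1/|a'|$ and $1/A'$ are bounded on $\R$ independently of $\delta$. Lemma 6 gives $\operatorname{dist}(u',\M)^2\le C\delta$. Since $\delta$ is arbitrary, $u\in\M$, and the theorem is proved.\eop

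The theorem extends to time dependent solutions. The Strichartz argument for the cubic equation \cite{Ts} applies unchanged to Eq.~(\ref{sys}). It gives continuous dependence in $C([0,T];L^2)\cap L^4([0,T];L^\infty)$ and preserves the Schwartz class. Suppose that a solution in this space has its initial value in $\M$. Then the approximating $N$-soliton solutions, from some index on, are nonsingular on $\R\times[0,T]$, and they converge to it in $L^2(\R)$ uniformly for $0\le t\le T$. So a solution of Eq.~(\ref{nnls}) with generic initial value is such a limit exactly when $|1-b(k)b^*(-k)|\le1$.

We give some examples. For a focusing pair, $A=1-|b|^2\in[0,1]$, and generic pairs are dense among the focusing ones \cite{BC1,BC2}. Hence $(v,v^*)\in\M$ for every $v\in L^2$. This covers all even solutions of Eq.~(\ref{nnls}).

If $r=0$, then $a=\tilde a=1$. The same is true if the Fourier transforms of the Schwartz functions $q$ and $r$ are both supported in $[0,\infty)$. In that case each term of Eq.~(\ref{ser}) vanishes on integrating over a common translation of its variables. So $\M$ contains every pair $(q,0)$ with $q\in L^2$. It also contains every initial value for Eq.~(\ref{nnls}) in $L^2$ whose Fourier transform is supported in $[0,\infty)$.

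In the other direction, Eq.~(\ref{ser}) and its analogue for $\tilde a$ show that $a(i\tau)$ and $\tilde a(-i\tau)$ both equal $1-\tau^{-1}\int qr\,dx+o(1/\tau)$. Equation~(\ref{nec}) then forces $\re\int qr\,dx\ge0$ on $\M$. This excludes every nonzero odd solution of Eq.~(\ref{nnls}).

Finally, the freedom of the parameters in Eq.~(\ref{one}) is needed even for the ordinary focusing equation. Suppose that focusing multi-solitons $v_n$ converge in $L^2$ to a Schwartz function $v$. We claim that $b\equiv0$. For $v_n$ and real $k$, the solutions $\psi$ and $\tilde\phi$ have the same slope $m_n(x,k)$. The transfer matrix $T_n$ from $-X$ to $X$ is unitary and carries the slope at $-X$ to the slope at $X$. Hence $|(T_n)_{12}|\le|m_n(X,k)|+|m_n(-X,k)|$. Equation~(\ref{pl}) and its mirror image give
\[
\N\big((T_n)_{12}\big)^{1/2}\le\|v_n\|_{L^2(X,\infty)}+\|v_n\|_{L^2(-\infty,-X)}.
\]
Letting $n\to\infty$ and then $X\to\infty$, Fatou's lemma gives $\N(b)=0$, as claimed.

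Thus the extent of the soliton family of Refs.~\onlinecite{SSL1,SSL2} can be stated exactly. Among generic pairs, its norm limits are those that satisfy Eq.~(\ref{crit}), and they include radiating solutions of both the nonlocal and the local equation. Two questions remain open. We have not proved the sufficiency of Eq.~(\ref{crit}) for all nongeneric pairs. Also, when the limit satisfies Eq.~(\ref{red}), our multi-solitons satisfy it only up to an error that tends to zero in $L^2$, and we do not know whether they can be chosen to satisfy it exactly.

\end{document}
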